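\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\gamma}
\newcommand{\DS}{\Delta_{\mathbb S}}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Global Spectral Branches for Kinetic Brownian Motion]{Global Spectral Branches for Kinetic Brownian Motion on Manifolds of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For strong noise, the low eigenvalues of kinetic Brownian motion approximate the Laplace eigenvalues of the base manifold. On closed manifolds of constant curvature, in any dimension $d\ge2$, we follow these eigenvalues, and all others, through the whole range of the noise parameter. Each branch has at most one singular point, a square root collision with a prescribed partner. On a hyperbolic manifold the branch issuing from a Laplace eigenvalue $\eta>0$ ends at a first band Pollicott--Ruelle resonance of $\eta$, and it has no singular point if and only if $\eta\le (d-1)^2/4$.
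\end{abstract}

\maketitle

\section{Introduction}

Kinetic Brownian motion describes a particle that moves with unit speed on a Riemannian manifold while its direction diffuses. Let $\M$ be closed and connected, of dimension $d\ge2$. Write $X$ for the geodesic vector field on the sphere bundle $S\M$ and $\DS\geq0$ for the Laplacian of the fibers. After a rescaling of time the process is governed by
\[
P_\g=-\g X+c\g^2\DS,\qquad c=\frac1{d(d-1)},\qquad \g>0 .
\]

Both ends of the parameter range have been studied. As $\g\to\infty$ the projected process converges to Brownian motion \cite{Li16,ABT15}. For orientable surfaces of constant curvature, Kolb, Weich and Wolf \cite[Thm.~1]{KWW20} attached to every $\eta\in\sigma(\Delta_\M)$ an analytic eigenvalue $\lambda_\eta(\g)$ of $P_\g$, defined for large $\g$ and converging to $\eta$. In curvature $-1$ they obtained the range $\g>2\sqrt{4\eta+6}$ \cite{KWW19}. Ren and Tao proved locally uniform convergence of the spectrum, first for locally symmetric spaces \cite{RT22a} and then for all closed manifolds \cite{RT22b}. As $\g\to0$, Drouot \cite{Dro17} showed that in negative curvature the spectrum of $\g^{-1}P_\g$ converges to the Pollicott--Ruelle resonances. On hyperbolic manifolds these resonances are in turn determined by Laplace eigenvalues, by work of Dyatlov, Faure and Guillarmou \cite{DFG15}.

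These results do not say how far $\lambda_\eta$ can be continued, what it collides with, or whether it arrives at a resonance belonging to the same $\eta$. We answer these questions for constant curvature $K$. Put
\[
\rho=\frac{d-1}2,\qquad \kappa=\sqrt{-K}\ \text{ if }K\le0,\qquad \kappa=-i\sqrt K\ \text{ if }K>0 .
\]
All other square roots are principal values, with $\sqrt{-1}=i$. Let $\mc V_\eta\subseteq L^2(S\M)$ be the closed subspace generated under $X$ and $\DS$ by the lifted $\eta$-eigenfunctions of $\Delta_\M$.

\begin{theorem}\label{thm:main}
Let $\M$ have constant curvature $K$. Let $\eta>0$ be an eigenvalue of $\Delta_\M$ of multiplicity $N$, and put $r=\sqrt{\eta+K\rho^2}$. There are a continuous function $\lambda_\eta\colon(0,\infty)\to\C$ and a number $0\le\g_\eta\le2\sqrt{d\eta}$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\g>0$, $\lambda_\eta(\g)$ is an eigenvalue of $P_\g|_{\mc V_\eta}$ of geometric multiplicity $N$, and no eigenvalue of $P_\g|_{\mc V_\eta}$ has smaller real part. On $(\g_\eta,\infty)$ the function $\lambda_\eta$ is real and analytic. It is analytic in $\g^{-2}$ at infinity, with value $\eta$.
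\item We have $\g_\eta=0$ if and only if $\eta\le-K\rho^2$. Otherwise $\lambda_\eta$ has a square root branch point at $\g_\eta$, with $N$ Jordan blocks of size two in $\mc V_\eta$. On $(0,\g_\eta)$ it is analytic and has positive imaginary part.
\item For all $\g>0$,
\[
\Big|\frac{\lambda_\eta(\g)}{\g}-ir-\rho\sqrt{-K-2icr\g}\Big|\le\g .
\]
In particular $\lambda_\eta(\g)/\g\to\rho\kappa+ir$ as $\g\to0$.
\item The number $\g_\eta$ depends only on $d,K,\eta$, and $\g_\eta\sim C_d\sqrt\eta$ as $\eta\to\infty$, where $C_d>0$ depends only on $d$. If $K<0$, it is strictly increasing in $\eta>-K\rho^2$ and tends to $0$ as $\eta\downarrow-K\rho^2$.
\end{enumerate}
\end{theorem}

Thus $(\g_\eta,\infty)$ is the maximal interval for the theorem of \cite{KWW20}. The bound $2\sqrt{d\eta}$ is attained by the first eigenvalue of the round sphere. For $K=-1$ the limit in (iii) is $\rho+i\sqrt{\eta-\rho^2}$, which up to the sign convention is a first band resonance of \cite{DFG15}. The eigenvalue $\eta=0$ has the trivial branch $\lambda_0=0$.

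The rest of the spectrum behaves in the same way. Choose an orthonormal basis of the trace-free, divergence-free symmetric tensors on $\M$ consisting of eigentensors of $\nabla^*\nabla$, and regard its elements as functions on $S\M$. For a basis element $f$ of degree $n\geq 0$ with eigenvalue $\sigma$, let $\mc H_f$ be the closed subspace it generates under $X$ and $\DS$, and put
\[
\rho_f=\rho+n,\qquad r_f=\sqrt{\sigma+K(\rho^2+n)} .
\]

\begin{theorem}\label{thm:all}
Let $\M$ have constant curvature $K$. Then $L^2(S\M)=\bigoplus_f\mc H_f$, and this decomposition reduces $P_\g$. The eigenvalues on $\mc H_f$, counted with algebraic multiplicity, are continuous functions $\lambda_{f,j}(\g)$, $0\le j<\dim\mc H_f$, with
\[
\lim_{\g\to\infty}\frac{\lambda_{f,j}(\g)}{c\g^2}=(n+j)(n+j+d-2),\qquad \Re\lambda_{f,0}(\g)\le\Re\lambda_{f,j}(\g)\quad\text{for all }\g>0.
\]
If $Xf=0$, then $\dim\mc H_f=1$. Otherwise one of the following holds.
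\begin{enumerate}[(i)]
\item $r_f^2\le0$. All $\lambda_{f,j}$ are real, analytic and distinct on $(0,\infty)$. As $\g\to0$, the numbers $\lambda_{f,j}/\g$ tend to the numbers $(2m+\rho_f)\kappa\pm ir_f$, $m\ge0$, arranged increasingly.
\item $r_f>0$. The pair $\lambda_{f,2m},\lambda_{f,2m+1}$ never meets another eigenvalue on $\mc H_f$. Its members coincide for exactly one value $\g_{f,m}$, where they have a square root branch point and form a Jordan block. They are real and analytic for $\g>\g_{f,m}$, and non-real, conjugate and analytic for $\g<\g_{f,m}$. Moreover
\[
\lim_{\g\to0}\lambda_{f,2m}(\g)/\g=(2m+\rho_f)\kappa+ir_f .
\]
If $\dim\mc H_f$ is finite and odd, the unpaired last eigenvalue is real and analytic, and it is $o(\g)$ as $\g\to0$.
\end{enumerate}
\end{theorem}

For $K=-1$ these limits reproduce the higher bands of \cite{DFG15}, away from the exceptional values excluded there. Theorem~\ref{thm:all} also shows that no Jordan block of $P_\g$ has size greater than two, and that for every $\g$ the spectral gap studied in \cite{BT18,RT22b} equals $\min\Re\lambda_{f,0}(\g)$, taken over non-constant $f$. We do not determine which $f$ attains this minimum, and we make no claim about variable curvature.

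Our main concern is $K\neq0$. The flat operator serves in the proof as a bridge between the two signs of the curvature. For $d=2$ it is Mathieu's operator with imaginary parameter, whose first collision was found numerically by Mulholland and Goldstein \cite{MG29}. See \cite{BI26} for its role in active matter.

The proof starts, as in \cite{KWW20,RT22a}, from a Casimir operator. This reduces $P_\g$ to a family of ordinary differential operators with entire eigenfunctions. We show that the number of zeros of an eigenfunction in a half plane does not depend on $\g$, so that the eigenvalues can only meet in pairs. Eremenko and Gabrielov \cite{EG11} classified the real eigenvalue curves of polynomial oscillators by counting off-axis zeros, and our count, which also covers non-real eigenvalues, is modelled on theirs. Our zero-free regions come from Hille's Green transform \cite{Hil76}. On the sphere, a second collision is excluded by Stieltjes' electrostatic interpretation of zeros \cite[\S6.7]{Sze75}. We then deform the curvature through zero to negative values. The minimality of $\Re\lambda_\eta$ rests on a zero-preservation argument of Lee--Yang type, in the spirit of \cite{LS81}.

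Section~\ref{sec:pre} contains the reduction. Sections~\ref{sec:zeros}, \ref{sec:coll} and \ref{sec:bottom} treat the zeros, the collisions and the lowest branch, and Section~\ref{sec:proofs} assembles the theorems. One auxiliary lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Kinetic Brownian Motion}
We consider $P_\g$ on its maximal domain in $L^2(S\M)$. It is hypoelliptic and has compact resolvent \cite[Prop.~2.1]{KWW20}. That proposition holds in every dimension, and the value of $c$ only amounts to a rescaling. In particular generalized eigenfunctions are smooth.

Let $\mc E_k=\ker(\DS-k(k+d-2))$. On smooth functions $X=X_++X_-$, where $X_\pm$ maps $\mc E_k$ to $\mc E_{k\pm1}$ and $X_+^*=-X_-$. The space $\mc E_k$ is identified with the trace-free symmetric $k$-tensors. Under this identification $X_-$ is a multiple of the divergence, and the horizontal Laplacian $\Delta_H$ is $\nabla^*\nabla$ \cite{GK80,RT22b}.

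\subsection{Manifolds of Constant Curvature}
On the orthonormal frame bundle let $X=X_1,\dots,X_d$ be the standard horizontal fields. For $2\le j\le d$ let $\Theta_j$ rotate the first frame vector towards the $j$-th. Then
\[
[\Theta_j,X]=X_j,\qquad [X,X_j]=K\Theta_j,
\]
and on functions on $S\M$ we have $\DS=-\sum\Theta_j^2$ and $\Delta_H=-\sum X_j^2$. The Casimir operator $\Omega=\Delta_H+K\DS$ commutes with $X$ and $\DS$ \cite[\S2]{RT22a}. The commutator relations give
\[
\tfrac12[[\DS,X],X]=\Delta_H+X^2-K\DS .
\]
Taking the component that preserves $\mc E_j$, we obtain
\begin{equation}\label{eq:cas}
\Omega=-(2j+d)X_-X_++(2j+d-4)X_+X_-+2Kj(j+d-2)\quad\text{on }\mc E_j .
\end{equation}
For $\rho\in\frac12\N$ and $k\geq0$ define
\[
d_k(\rho)=k(k+2\rho-1),\qquad \alpha_k(\rho)^2=\frac{(k+\rho)^2-(\rho-1)^2}{4(k+\rho)^2-1},
\]
with the convention $\alpha_0(\frac12)^2=\frac12$. Thus $\alpha_0^2=1/(2\rho+1)$ for all $\rho$.

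\begin{lemma}\label{la:chain}
We have $L^2(S\M)=\bigoplus\mc H_f$. Each $\mc H_f$ reduces $P_\g$ and has an orthonormal basis $(e_k)$ such that
\begin{gather*}
\DS e_k=\big(n(n+d-2)+d_k(\rho_f)\big)e_k,\qquad Xe_k=a_ke_{k+1}-a_{k-1}e_{k-1},\\
a_k^2=\alpha_k(\rho_f)^2\big(r_f^2-K(k+\rho_f)^2\big),\qquad a_{-1}=0 .
\end{gather*}
The basis ends at the first $k$ with $a_k=0$, if there is one.
\end{lemma}

\begin{proof}
Put $f_k=X_+^kf$ and $j=n+k$. On $f_k$ the operator $\Omega$ acts by $\sigma+Kn(n+d-2)$. Since $X_-f=0$, induction and \eqref{eq:cas} give $X_-f_{k+1}=-a_k^2f_k$, where $a_k^2$ is determined by
\[
(2j+d)a_k^2-(2j+d-4)a_{k-1}^2=\sigma+Kn(n+d-2)-2Kj(j+d-2).
\]
The stated formula solves this recursion. Indeed, with $y=k+\rho_f$ both sides equal $r_f^2+K(\rho_f-1)^2-K(y^2+(y-1)^2)$. Hence $\|f_{k+1}\|^2=a_k^2\|f_k\|^2$, and we set $e_k=f_k/\|f_k\|$. Moving powers of $X_+$ across the inner product shows that different $\mc H_f$ are orthogonal.

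The operator $\Omega+(1-K)\DS$ is elliptic. So $L^2(S\M)$ is a sum of finite-dimensional joint eigenspaces of $\Omega$ and $\DS$. Each of them is the sum of its intersection with $\ker X_-$ and the $X_+$-image of the preceding one. Therefore the $\mc H_f$ span $L^2(S\M)$. Finally, the linear span of the $e_k$ is invariant under the formal adjoint of $P_\g$, so the projection onto $\mc H_f$ commutes with $P_\g$.
\end{proof}

\subsection{The Model Operator}
Until the end of Section~\ref{sec:bottom}, $\rho$ is an arbitrary element of $\frac12\N$, and $(\rho,r)$ plays the role of $(\rho_f,r_f)$. Since $a_k^2\geq0$ as long as $e_k$ exists, there are three cases with $a_0\ne0$:
\begin{enumerate}[(A)]
\item $K\le0$ and $r>0$;
\item $K>0$ and $r=\sqrt K(\ell+\rho)$ for an integer $\ell\ge1$;
\item $K<0$ and $r\in i[0,\rho\kappa)$.
\end{enumerate}
Let $w=(1-x^2)^{\rho-1}$. On $L^2((-1,1),w)$ we consider, for $t\geq0$,
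\[
T(t)=D+V,\qquad D=-(1-x^2)\partial_x^2+2\rho x\partial_x,\qquad V=p^2(1-x^2)+itrx,\qquad p=\frac{t\kappa}2 .
\]
Here $D$ is the Laplacian on zonal functions on $S^{2\rho}$. Its eigenvalues are the $d_k$, and its eigenfunctions are the normalized Gegenbauer polynomials $C_k$. A computation gives
\[
e^{-px}T(t)e^{px}=D+tY,\qquad Y=-\kappa\big((1-x^2)\partial_x-\rho x\big)+irx .
\]
The recurrence and differentiation formulas for $C_k$ \cite[\S4.7]{Sze75} show that
\begin{equation}\label{eq:Y}
YC_k=\alpha_k\big(ir+\kappa(k+\rho)\big)C_{k+1}+\alpha_{k-1}\big(ir-\kappa(k-1+\rho)\big)C_{k-1}.
\end{equation}
In case (B) we have $Y=i\sqrt K((1-x^2)\partial_x+\ell x)$, and \emph{we restrict $T(t)$ to the invariant space of functions $e^{px}q$, where $q$ is a polynomial of degree at most $\ell$}. By \eqref{eq:Y}, eigenfunctions then have $\deg q=\ell$ if $t>0$.

\begin{lemma}\label{la:model}
Let $Xf\neq0$ and $t=1/(c\g)$. Then $P_\g|_{\mc H_f}$ and $c\g^2\big(n(n+d-2)+T(t)\big)$ have the same eigenvalues and Jordan blocks.
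\end{lemma}

\begin{proof}
The tridiagonal matrices of $\DS-n(n+d-2)-tX$ and $D+tY$ have the same diagonal. They also have the same products $-t^2a_k^2\neq0$ of opposite off-diagonal entries. So they are conjugate by a diagonal matrix $(s_k)$, which settles case (B). In the other cases $|s_{k+1}/s_k|=1+O(1/k)$, so the conjugation is an automorphism of the space of rapidly decreasing sequences. This space contains all generalized eigenvectors of both operators, by hypoellipticity and ellipticity respectively.
\end{proof}

We use standard perturbation theory \cite[Ch.~II, VII]{Kat76}. The potential $V$ is bounded and the gaps $d_{k+1}-d_k$ tend to infinity. Hence the eigenvalues of $T(t)$, with algebraic multiplicity, can be listed as continuous functions $E_j(t)$ with $E_j(0)=d_j$. Symmetric functions of an isolated finite group of eigenvalues are analytic in the parameters.

An eigenfunction $\psi$ is smooth on $[-1,1]$ and solves
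\begin{equation}\label{eq:ode}
(x^2-1)\psi''+2\rho x\psi'+(V-E)\psi=0 .
\end{equation}
The exponents at $\pm1$ are $0$ and $1-\rho$. It follows that $\psi$ is entire, that $\psi(\pm1)\ne0$, that all zeros of $\psi$ are simple, and that eigenspaces are one-dimensional. Normalized by $\psi(1)=1$, the eigenfunction depends continuously on $E$ and the parameters, locally uniformly on $\C$. (Near $-1$, use the maximum principle.) The function $u=(1-x^2)^{\rho/2}\psi$ satisfies
\begin{equation}\label{eq:Q}
u''=Qu,\qquad Q=p^2+\frac{itrx-E}{1-x^2}+\frac{\rho(\rho-1)x^2-\rho}{(1-x^2)^2}.
\end{equation}

In case (C), $T(t)$ is self-adjoint, so all $E_j$ are real, simple and analytic. In cases (A) and (B), $\psi^\sharp(x)=\overline{\psi(-\bar x)}$ is an eigenfunction for $\bar E$. In these two cases the numerical range gives $|\Im E|\le tr$, and in case (A) it also gives $\Re E\ge0$.

\section{Zeros of the Eigenfunctions}\label{sec:zeros}

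In this section and the next we are in case (A) or (B), and $t>0$. Write $\C_+=\{\Re x>0\}$.

We first record the behavior of $\psi$ at infinity in case (A). Near infinity, an equation $y''=(1+2\alpha/z+O(z^{-2}))y$ has solutions
\[
e^zz^\alpha(1+O(1/z))\quad\text{and}\quad e^{-z}(-z)^{-\alpha}(1+O(1/z))
\]
in each of the closed half planes $\pm\Im z\ge0$. These expansions may be differentiated, and the errors depend only on bounds for the coefficient \cite[Ch.~6, \S11 and Ch.~7, \S2]{Olv74}. We apply this to the normal form of \eqref{eq:ode} in the variable
\[
z=px\quad\text{if }K<0,\qquad z=\sqrt{-4itrx}\quad\text{if }K=0 .
\]
Put $\mu=-\rho-ir/\kappa$ in the first case and $\mu=\frac12-2\rho$ in the second. In both half planes we get
\begin{equation}\label{eq:asym}
\psi=Ae^zz^\mu(1+O(1/z))+Be^{-z}(-z)^{\bar\mu}(1+O(1/z)).
\end{equation}
For fixed $K$ and $r$, the errors are uniform when $t$ and $|E|$ are bounded. The constants $(A,B)\neq(0,0)$ can be read off as $z\to\pm\infty$ on the real axis, so they are the same in both half planes. If $K=0$, then $\psi$ is even in $z$, and therefore $A=B$.

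\begin{lemma}\label{la:W}
Let $W(y)=(1+y^2)^\rho\Re(\psi'\bar\psi)(iy)$ for $y\in\R$. If $E$ is real, then $W=0$. If $\Im E>0$, then $W>0$ everywhere. In case (A) we have $|A|\ge|B|$ whenever $\Im E\geq0$.
\end{lemma}

\begin{proof}
If $E$ is real, then $\psi^\sharp$ is a multiple of $\psi$. So a multiple of $\psi$ is real on $i\R$, and $W=0$. In general $V$ is real on $i\R$, and \eqref{eq:ode} gives
\[
W'(y)=\Im E\;(1+y^2)^{\rho-1}|\psi(iy)|^2 .
\]
It therefore suffices to show that $W(-\infty)\ge0$ when $\Im E>0$.

In case (B), $\psi(iy)$ decays exponentially as $y\to-\infty$, so $W(-\infty)=0$. If $K=0$, then \eqref{eq:asym} shows that $W(-\infty)$ is a multiple of $|A|^2-|B|^2=0$. If $K<0$, it shows that
\[
W(\pm\infty)=p^{1-2\rho}e^{\pm\pi r/\kappa}(|A|^2-|B|^2).
\]
For $\Im E>0$ we have $W(+\infty)>W(-\infty)$, which forces $|A|>|B|$. For real $E$ we get $|A|=|B|$.
\end{proof}

On a horizontal line,
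\begin{equation}\label{eq:green}
\partial_x\Re(u'\bar u)=|u'|^2+\Re Q\,|u|^2,\qquad\text{and}\qquad \Re(u'\bar u)(iy)=W(y).
\end{equation}
Hence, if $\Im E\geq0$, then $\psi$ has no zero in $\C_+$ on any horizontal segment which starts on $i\R$ and along which $\Re Q>0$.

\begin{lemma}\label{la:far}
In case (A), fix $K$, $r$ and $C$. There is an $R$ such that, whenever $t\le C$, $|E|\le C$ and $\Im E\ge0$, all zeros of $\psi$ in $\C_+$ satisfy $|tx|\le R$.
\end{lemma}

\begin{proof}
Put $\xi=tx$. Then $t^{-2}Q=\kappa^2/4-ir/\xi+O(\xi^{-2})$ uniformly. Let $R_1$ be large. By \eqref{eq:green} there are no zeros in $\C_+$ with $\Im\xi\le-R_1$, and for $K<0$ there are none with $\Im\xi\ge R_1$ either. In the remaining part of $\C_+$ we have $\Re z\to\infty$ as $|\xi|\to\infty$. Since $|A|\geq|B|$, the first term of \eqref{eq:asym} dominates there.
\end{proof}

For $\Im E\ge0$ we define the \emph{index} of $E$, and of $\bar E$, to be the number of zeros of $\psi$ in $\C_+$. It is finite.

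\begin{proposition}\label{prop:const}
The index of $E_j(t)$ does not depend on $t>0$.
\end{proposition}

\begin{proof}
Let $(t_k,E^{(k)})\to(t,E)$ be a convergent sequence of parameters and eigenvalues, with eigenfunctions $\psi_k\to\psi$. After conjugation we may assume $\Im E^{(k)}\ge0$. The zeros of $\psi_k$ in $\C_+$ stay bounded. This follows from Lemma~\ref{la:far} in case (A), and from $\deg q=\ell$ in case (B).

By Hurwitz's theorem it remains to exclude that zeros $x_k\in\C_+$ of $\psi_k$ converge to a point of $i\R$. That point would be a simple zero of $\psi$, so near it $\psi_k'/\psi_k=(x-x_k)^{-1}+O(1)$. At $x=i\Im x_k$ the real part of this expression is $-1/\Re x_k+O(1)<0$. This contradicts Lemma~\ref{la:W}.
\end{proof}

\begin{proposition}\label{prop:large}
Let $E=E(t)$ be an eigenvalue of index $m$ with $\Im E\ge0$. Then
\[
E/t\to ir+(2m+\rho)\kappa\qquad\text{as }t\to\infty .
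\]
For fixed $r>0$ and $K_0<0$, the convergence $\Im E/t\to r$ is uniform in $K\in[K_0,0]$.
\end{proposition}

\begin{proof}
In case (B), the operator $t^{-1}(D+tY)$ tends to $Y$. The latter has the simple eigenvalues $i\sqrt K(\ell-2j)$, with eigenvectors $(1-x)^j(1+x)^{\ell-j}$. Since $\Im E\geq0$ we have $j\le\ell/2$, and the zeros of the eigenvector show that $j=m$. This is the claim.

In case (A), take any sequence $t\to\infty$, and let $K\in[K_0,0]$ vary along it. Put
\[
\omega=\sqrt{p^2-itr/2},\qquad \varepsilon=(E-itr)/2,\qquad \Lambda=|\omega|+|\varepsilon|\to\infty .
\]
Along a subsequence, $(\omega,\varepsilon)/\Lambda\to(\omega_0,\varepsilon_0)\ne(0,0)$. Since $p^2\le\Lambda^2$, equation \eqref{eq:ode} shows that $\psi(1+s/\Lambda)$ converges locally uniformly to the entire solution of
\[
s\varphi''+\rho\varphi'-(\omega_0^2s+\varepsilon_0)\varphi=0,\qquad\varphi(0)=1 .
\]
This function has exponential type and, by Hurwitz's theorem, at most $m$ zeros. So $\varphi=e^{\beta s}\varphi_0$ with a polynomial $\varphi_0$ of degree $j\le m$. The two leading coefficients of the equation give $\beta^2=\omega_0^2$ and $\varepsilon_0=(2j+\rho)\beta$. Thus $\omega_0\ne0$. As $\Re\varepsilon_0\ge0$ and $|\arg\omega_0|\le\pi/4$, we have $\beta=\omega_0$. Because $2\omega/t-\kappa\to0$, we conclude that
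\[
E/t=ir+(2j+\rho)\kappa+o(1).
\]

It remains to prove $j=m$ when $K<0$ is fixed. In this case $\Lambda\asymp t$, $E=O(t)$ and $\omega_0>0$. On $\overline{\C_+}$ we have $|Q-p^2|\le Ct|x-1|^{-1}+C|x-1|^{-2}$. So $\Re Q>0$ when $s=\Lambda(x-1)$ satisfies $|s|\ge R$, for a fixed large $R$. By \eqref{eq:green}, all zeros in $\C_+$ have $|\Im s|\le R$ and $\Re s\ge-R$.

Now $\partial_su/u\to\rho/(2s)+\omega_0+\varphi_0'/\varphi_0$. If $R'$ is large, this limit has positive real part on the segment $\Re s=R'$, $|\Im s|\le R$. By \eqref{eq:green} again, for large $t$ no zero lies to the right of that segment. So all $m$ zeros stay in a compact set of the $s$-plane, and $j=m$.
\end{proof}

\begin{proposition}\label{prop:index}
The index of $E_j(t)$ is $\lfloor j/2\rfloor$.
\end{proposition}

\begin{proof}
For small $t$ the eigenvalue $E_j(t)$ is simple and real, and $\psi$ tends to a multiple of $C_j$ as $t\to0$. So $\psi$ has $j$ zeros near those of $C_j$. By symmetry, exactly $\lfloor j/2\rfloor$ of these lie in $\C_+$. Hence the index is at least $\lfloor j/2\rfloor$.

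In case (B), the preceding proof shows that for large $t$ the indices are the numbers $\min(j,\ell-j)$, $0\le j\le\ell$. Their sum is $\sum_{j\le \ell}\lfloor j/2\rfloor$, so equality holds for every $j$.

In case (A), let $\Psi_t(\xi)$ be the multiple of $\psi(\xi/t)$ with $\max_{|\xi|\le1}|\Psi_t|=1$. It solves
\[
(\xi^2-t^2)\Psi''+2\rho\xi\Psi'+\big(K(\xi^2-t^2)/4+ir\xi-E_j(t)\big)\Psi=0 .
\]
The equation makes $\Psi_t$ locally bounded on $\C$, uniformly as $t\to0$. A subsequence therefore converges to an entire solution $\Psi_0\neq0$ of the equation with $t=0$. By the indicial equation, $\Psi_0$ vanishes to order exactly $j$ at $0$.

Let $\xi_0\ne0$ be a zero of $\Psi_0$, and put $g(\tau)=\Psi_0(\tau\xi_0)$. Multiply the equation by $\tau^{2\rho-2}\bar g$ and integrate over $[0,1]$. For $\zeta=i\xi_0$ this gives
\[
-\frac K4\zeta^2\int\tau^{2\rho}|g|^2+r\zeta\int\tau^{2\rho-1}|g|^2=\int\big(\tau^{2\rho}|g'|^2+d_j\tau^{2\rho-2}|g|^2\big)>0 .
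\]
As $K\le0$, it follows that $\zeta$ is real. So the non-zero zeros of $\Psi_0$ are imaginary, and they are simple. By symmetry, the zeros of $\Psi_t$ near them are imaginary too. Lemma~\ref{la:far} now shows that only the $j$ zeros of $\Psi_t$ near $0$ can lie in $\C_+$. These are the zeros counted above.
\end{proof}

\section{Collisions of Eigenvalues}\label{sec:coll}

By Proposition~\ref{prop:index}, the pair $E_{2m},E_{2m+1}$ never meets the rest of the spectrum, and it is invariant under conjugation. In case (B) we assume $2m<\ell$. The functions
\[
s_m=\tfrac12(E_{2m}+E_{2m+1}),\qquad\delta_m=\tfrac14(E_{2m+1}-E_{2m})^2
\]
are therefore real and analytic in $t\ge0$. We label the pair so that $E_{2m}=s_m-\sqrt{\delta_m}$ where $\delta_m\ge0$, and $E_{2m}=s_m+i\sqrt{-\delta_m}$ where $\delta_m<0$. We have $\delta_m(0)>0$, and Proposition~\ref{prop:large} gives $\delta_m<0$ for large $t$. Our aim is to show that $\delta_m$ has only one zero.

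\subsection{Positive Curvature}

\begin{lemma}\label{la:sphere}
In case (B), $\delta_m$ has exactly one zero in $(0,\infty)$, and this zero is simple.
\end{lemma}

\begin{proof}
After rescaling $t$ we may take $K=1$. Let $q=\prod(x-x_j)$ be an eigenvector of $D+tY$. Evaluating the eigenvalue equation at $x_j$ shows that $\mathbf x=(x_1,\dots,x_\ell)$ is a critical point of
\[
\Phi(\mathbf x,t)=2\sum_{j<k}\log(x_j-x_k)+\rho\sum_j\log(1-x_j^2)-it\sum_jx_j .
\]
Comparing the coefficients of $x^\ell$ gives
\begin{equation}\label{eq:Esum}
E=d_\ell-it\sum x_j .
\end{equation}

Suppose that $\delta_m(t_0)=0$. Then there is a polynomial $\chi$ with $\deg\chi<\ell$ and $(D+t_0Y-E)\chi=q$, so that
\[
(D+t_0Y-E-\epsilon)(q+\epsilon\chi)=-\epsilon^2\chi .
\]
Write the zeros of $q+\epsilon\chi$ as $\mathbf x+\epsilon\mathbf v+O(\epsilon^2)$. The same two computations give $\Phi''\mathbf v=0$ and $-it_0\sum v_j=1$, where $\Phi''$ is the Hessian in $\mathbf x$.

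If also $\delta_m'(t_0)=0$, then $E_{2m}(t)-E=O(t-t_0)$. The monic eigenvector is obtained from $(t,E)$ by a finite recursion and has simple zeros, so also $\mathbf x(t)-\mathbf x=O(t-t_0)$. The critical point equation then reads
\[
\Phi''(\mathbf x(t)-\mathbf x)-i(t-t_0)(1,\dots,1)=O((t-t_0)^2).
\]
Pairing bilinearly with $\mathbf v$ yields $\sum v_j=0$, a contradiction. So all zeros of $\delta_m$ are simple.

If there is more than one zero, then $\delta_m>0$ between two consecutive zeros $t_1<t_2$. The critical value $\Re\Phi$ is a single-valued continuous function of $(t,q)$. By \eqref{eq:Esum}, its derivative along a real branch is $(E-d_\ell)/t$. The two branches have the same $q$ at $t_1$, and again at $t_2$. Hence
\[
0=\int_{t_1}^{t_2}\big(E_{2m+1}(t)-E_{2m}(t)\big)\frac{dt}t>0,
\]
which is absurd.
\end{proof}

\subsection{Non-positive Curvature}

\begin{lemma}\label{la:trans}
In case (A), suppose that $\delta_m=0$ at some $t>0$. Then $\partial_t\delta_m\ne0$ there. If $K<0$, then also $\partial_r\delta_m\neq0$.
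\end{lemma}

\begin{proof}
The eigenfunction $\psi$ lies in the range of $T-E$, and $T$ is symmetric for the bilinear form $\int\psi_1\psi_2w$. Therefore $\int\psi^2w=0$.

Let $\theta$ be $t$ or $r$, and suppose that $\partial_\theta\delta_m=0$ at the given value $\theta_0$. Then $E_\theta-E=O(\theta-\theta_0)$ for the nearby eigenvalues. Divide the identity
\[
(E_\theta-E)\int\psi_\theta\psi w=\int(V_\theta-V)\psi_\theta\psi w
\]
by $\theta-\theta_0$ and let $\theta\to\theta_0$. This gives $\int\partial_\theta V\,\psi^2w=0$. With $Z=t\partial_tV=2p^2(1-x^2)+itrx$, we thus have to show that
\[
I=\int Z\psi^2w\ne0,\qquad\text{and, if }K<0,\qquad J=\int x\psi^2w\ne0 .
\]

\emph{Step 1: a differential equation for a Cauchy transform.}
Let $Lv=v'''-4Qv'-2Q'v$ and $U=u^2$. Then $LU=0$ and
\begin{equation}\label{eq:conc}
U\,Lv=\{v,U\}',\qquad\{v,U\}=v''U-v'U'+vU''-4QvU,\qquad\{U,U\}=0 .
\end{equation}
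If $v$ is holomorphic near $[-1,1]$ and $v(\pm1)=0$, then $Lv$ has at most simple poles at $\pm1$. In $\{v,U\}$ the terms of order $(1\mp x)^{\rho-1}$ cancel, because $-\rho+\rho(\rho-1)-\rho(\rho-2)=0$. Hence $\int_{-1}^1U\,Lv=0$ for such $v$.

Consider
\begin{gather*}
k(x,y)=\frac{1-y^2}{(1-x^2)(x-y)}=\frac1{x-y}+\frac{x+y}{1-x^2},\\
\Xi(x,y)=(1-x^2)(1-y^2)\big(L_yk(x,y)-L_xk(y,x)\big).
\end{gather*}
The antisymmetric rational function $\Xi$ has no poles along $x=\pm1$ or $y=\pm1$. Along $x=y$ the possibly singular part of the last bracket is
\[
4\,\frac{Q(x)-Q(y)}{(x-y)^2}-2\,\frac{Q'(x)+Q'(y)}{x-y},
\]
and this is regular. So $\Xi$ is a polynomial. As $y\to\infty$ we have $Q(y)=p^2-itr/y+O(y^{-2})$, whence $\Xi=-2Z(y)+O(1)$. By antisymmetry, $\Xi=2Z(x)-2Z(y)$.

For $y\notin[-1,1]$ define
\[
g(y)=\int_{-1}^1U(x)k(x,y)\,dx=(1-y^2)\int_{-1}^1\frac{\psi^2w}{x-y}\,dx .
\]
Since $\int\psi^2w=0$, the function $g$ is holomorphic at infinity, with $g(\infty)=J$. It does not vanish identically, because it jumps by $2\pi iU$ across $(-1,1)$. Integrating $\Xi$ against $\psi^2w$ gives
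\begin{equation}\label{eq:Lg}
(1-y^2)Lg=2I .
\end{equation}

\emph{Step 2: $I\ne0$.}
Suppose that $Lg=0$, and write $g=g_0y^{-\nu}+\dots$ with $g_0\neq0$ and an integer $\nu\ge0$. If $K=0$, the leading term of $Lg$ is $-itr(4\nu+2)g_0y^{-\nu-2}\ne0$, a contradiction.

If $K<0$, the leading terms of $Lg=0$ give $\nu=0$ and $pg_0/g=p-ir/(\kappa y)+O(y^{-2})$. The function $g'^2-2gg''+4Qg^2$ has derivative $-2gLg=0$, so it equals $4p^2g_0^2$. Consequently the functions $\sqrt g\exp(\pm\int pg_0/g)$ solve \eqref{eq:Q} near infinity. Continuation around a large circle multiplies them by $e^{\pm2\pi r/\kappa}$, so these numbers are the eigenvalues of the monodromy. But the solution $u$ is multiplied by $e^{2\pi i\rho}$, which has modulus one. This is a contradiction.

\emph{Step 3: $J\neq0$ for $K<0$.}
Suppose that $J=0$, so that $g=O(1/y)$. Integrate $U\,Lg$ over both halves of $i\R$ and use \eqref{eq:conc}. By \eqref{eq:asym}, $U$ and its derivatives are bounded on $i\R$, so there is no contribution from infinity. The contribution from the jump at $0$ is a multiple of $\{U,U\}=0$. By \eqref{eq:Lg} we obtain $I\int_{i\R}\psi^2w=0$. As $E$ is real, $\psi^2$ has constant phase on $i\R$, and the integral is non-zero. This contradicts Step 2.
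\end{proof}

\begin{proposition}\label{prop:one}
In cases (A) and (B), $\delta_m$ has exactly one zero $t_m(K,r)$ in $(0,\infty)$, and this zero is simple. Moreover $r\,t_m(K,r)\to t_m(0,1)$ as $r\to\infty$. For $K<0$, $t_m$ is strictly decreasing in $r$ and tends to $\infty$ as $r\to0$.
\end{proposition}

\begin{proof}
We first check the dependence on the parameters. Let $K_0\le0<r_0$, or $K_0<0=r_0$. For these values the $m$-th pair is separated from the rest of the spectrum, uniformly on any interval $0\le t\le C$. For nearby $(K,r)$ the operator on all of $L^2((-1,1),w)$ therefore has exactly two eigenvalues near the pair. They start at $d_{2m},d_{2m+1}$, so by continuity in $t$ they form the $m$-th pair for $(K,r)$. This holds in case (B) as well. Hence $\delta_m\in C^1([0,C])$ depends continuously on $(K,r)$ at $(K_0,r_0)$.

Fix $r>0$. For $K=0$ all zeros of $\delta_m$ are simple by Lemma~\ref{la:trans}. If there were two, they would persist for $K=r^2/(\ell+\rho)^2$ with $\ell$ large, contradicting Lemma~\ref{la:sphere}. So there is exactly one.

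For $K\in[K_0,0]$, the zeros are simple by Lemma~\ref{la:trans}, and they lie in a common compact interval by Proposition~\ref{prop:large}. Their number is thus locally constant in $K$, and so it equals one.

The form of $V$ gives $r\,t_m(K,r)=t_m(K/r^2,1)$, which tends to $t_m(0,1)$. For $K<0$, Lemma~\ref{la:trans} and the implicit function theorem give $\partial_rt_m\neq0$. At $r=0$ we are in case (C), where $\delta_m>0$ for all $t$. So $t_m\to\infty$ as $r\to0$, and $t_m$ must be decreasing.
\end{proof}

\section{The Lowest Branch}\label{sec:bottom}

We now allow all three cases. Call a polynomial \emph{stable} if it has no zero in $\C_+$ or vanishes identically. In cases (A) and (C), let $\mc S$ be the closure of the set of stable polynomials in $L^2((-1,1),w)$. In case (B), let $\mc S$ consist of the functions $e^{px}q$ with $q$ stable and $\deg q\le\ell$.

\begin{lemma}\label{la:stable}
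The semigroup $e^{-\tau T(t)}$ maps $\mc S$ into itself. If an entire function $F\ne0$ belongs to $\mc S$, then $F$ has no zero in $\C_+$, and $\Re(F'/F)\ge0$ there.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{proposition}\label{prop:bottom}
For all $t>0$ and all $j$ we have $\Re E_0(t)\le\Re E_j(t)$. Moreover, with $\omega=\sqrt{p^2-itr/2}$,
\begin{equation}\label{eq:est}
|E_0(t)-itr-2\rho\omega|\le2\rho(2\rho+1).
\end{equation}
\end{proposition}

\begin{proof}
We show, along with the first claim, that the eigenfunction $\psi$ of $E_0$ has no zero in $\C_+$ and satisfies $\Re(\psi'/\psi)\ge0$ there. By continuity and Hurwitz's theorem it is enough to treat a dense set of $t$.

In cases (A) and (B), the real parts of the $m$-th pair are roots of $(z-s_m)((z-s_m)^2-\delta_m)$. For an unpaired $E_\ell$ we use the polynomial $z-E_\ell$ instead. The resultants of any two of these polynomials are analytic in $t$ and non-zero at $t=0$. So, outside a countable set of $t$, the eigenvalues of smallest real part consist of one simple real eigenvalue $E$, or of one pair $E,\bar E$ of simple eigenvalues with $\Im E>0$. In case (C) the first alternative always holds.

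Let $\psi$ be the eigenfunction of $E$. The functions $F=(ix)^k$ lie in $\mc S$, satisfy $F^\sharp=F$, and span a dense subspace. In case (B) the same is true of $F=e^{px}(ix)^k$, $k\le\ell$. Choose one whose spectral projection $a\psi$ at $E$ is non-zero. Since $e^{-\tau T}$ is compact for $\tau>0$, its behavior as $\tau\to\infty$ is governed by the eigenvalues of smallest real part.

If $E$ is real, then $e^{\tau E}e^{-\tau T}F\to a\psi$. So $\psi\in\mc S$, and Lemma~\ref{la:stable} applies.

If $\Im E>0$, then
\[
e^{\tau\Re E}e^{-\tau T}F=ae^{-i\tau\Im E}\psi+\bar ae^{i\tau\Im E}\psi^\sharp+o(1).
\]
Hence $F_\zeta=\psi+\zeta\psi^\sharp\in\mc S$ for all $|\zeta|=1$. These functions have no zeros in $\C_+$, so $|\psi|\ne|\psi^\sharp|$ there. For small $x>0$ we have $|\psi(x)|>|\psi(-x)|=|\psi^\sharp(x)|$, because $W(0)>0$. Thus $|\psi|>|\psi^\sharp|$ on all of $\C_+$, and $\psi$ has no zero there. The mean of $F_\zeta'/F_\zeta$ over $\zeta$ is then $\psi'/\psi$, so $\Re(\psi'/\psi)\ge0$.

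In cases (A) and (B) this shows that $E$ has index $0$. In all cases, therefore, $E=E_0$.

To prove \eqref{eq:est}, put $h=\psi'/\psi$. Evaluating \eqref{eq:ode} and its derivative at $x=1$ gives
\[
E_0=itr+2\rho h(1),\qquad h(1)^2+\rho h(1)+(1+\rho)h'(1)=\omega^2 .
\]
Since $\Re h\geq0$ on $\C_+$, the Schwarz--Pick lemma yields $|h'(1)|\le\Re h(1)$. Therefore
\[
|h(1)^2-\omega^2|\le(2\rho+1)|h(1)| .
\]
Both $h(1)$ and $\omega$ lie in the closed fourth quadrant. In cases (A) and (B) this uses $\Im E_0\le tr$, and in case (C) both numbers are real. So $|h(1)+\omega|\ge|h(1)|$, and we obtain $|h(1)-\omega|\le2\rho+1$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The decomposition and the case $Xf=0$ are contained in Lemma~\ref{la:chain}. For $Xf\ne0$ we take $(\rho,r)=(\rho_f,r_f)$ in the model operator and set
\[
\lambda_{f,j}(\g)=c\g^2\big(n(n+d-2)+E_j(t)\big),\qquad t=\frac1{c\g}.
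\]
By Lemma~\ref{la:model} these are the eigenvalues on $\mc H_f$. The limit $\g\to\infty$ follows from $E_j(0)=d_j$. We also have $\lambda_{f,j}/\g=E_j/t+O(\g)$. The inequality for the real parts is Proposition~\ref{prop:bottom}, and (ii) follows from Propositions~\ref{prop:large}, \ref{prop:index} and \ref{prop:one}.

In (i) we are in case (C), and only the limits remain to be identified. Here $T(t)$ is the zonal part of the self-adjoint operator
\[
\Delta_{S^{2\rho_f}}+\tfrac14t^2\kappa^2(1-x^2)-t|r_f|x,
\]
which has non-degenerate wells at the two poles. By the harmonic approximation \cite[Thm.~1.1]{Sim83}, applied with zonal cut-off functions, the numbers $E_j/t$ converge to the ordered radial eigenvalues of the two oscillators $\Delta_{\R^{2\rho_f}}+\kappa^2|y|^2/4\mp|r_f|$. These eigenvalues are $(2m+\rho_f)\kappa\mp|r_f|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
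The space $\mc V_\eta$ is a sum of $N$ isomorphic spaces $\mc H_f$ with $n=0$, $r_f=r$ and $a_0^2=\eta/d$. Put $\lambda_\eta=\lambda_{f,0}$. Put $\g_\eta=0$ if $r^2\le0$, and $\g_\eta=1/(c\,t_0(K,r))$ otherwise.

The function $E_0$ is holomorphic and even near $t=0$. Second order perturbation theory gives
\[
E_0=t^2a_0^2/d_1+O(t^4)=c\eta t^2+O(t^4).
\]
So $\lambda_\eta=E_0/(ct^2)$ is analytic in $\g^{-2}$ at infinity, with value $\eta$. The rest of (i) and (ii) follows from Theorem~\ref{thm:all}. Part (iii) is \eqref{eq:est} divided by $t$, because $2\rho(2\rho+1)=1/c$. Part (iv) follows from Proposition~\ref{prop:one}, with $C_d=1/(c\,t_0(0,1))$.

It remains to bound $\g_\eta$. Let $v=\sum v_ke_k$ be an eigenvector of $\DS-tX$ whose eigenvalue has real part $d_1/2$. Pair the eigenvalue equation with $v-2v_0e_0$ and take real parts. As $X$ is skew-symmetric, we get
\[
0\ge\tfrac12d_1\|v\|^2-2ta_0|v_0||v_1|\ge\big(\tfrac12d_1-ta_0\big)\|v\|^2 .
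\]
For $t<d_1/(2a_0)$, that is for $\g>2\sqrt{d\eta}$, the line $\Re E=d_1/2$ therefore contains no eigenvalue. It then separates $E_0$ from $E_1$, so $\delta_0\neq0$. Hence $\g_\eta\le2\sqrt{d\eta}$. For $\ell=1$ in case (B) we have $\delta_0=d_1^2/4-t^2a_0^2$, and equality holds.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{la:stable}}

Let $q$ be a non-constant stable polynomial with zeros $x_j$, and let $x\in\C_+$. Then $q'/q=\sum(x-x_j)^{-1}$ has positive real part. Hence $q\pm i\epsilon q'$ and $q+\epsilon xq'$ are stable for $\epsilon>0$. If $\epsilon\deg q<1$, then $q-\epsilon xq'$ is stable as well, because
\[
x\Big(\frac1\epsilon-\frac{xq'}q\Big)=\Big(\frac1\epsilon-\deg q\Big)x+\sum_{x_j\neq0}\Big(\frac1x-\frac1{x_j}\Big)^{-1}
\]
has positive real part. So, on polynomials of bounded degree and for small $\epsilon$, the operator
\[
(1+\epsilon^2\partial_x^2)\big(1-\epsilon^2(x\partial_x)^2\big)\big(1-(2\rho-1)\epsilon^2x\partial_x\big)=1-\epsilon^2D+O(\epsilon^4)
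\]
preserves stability. Stable polynomials of bounded degree form a closed set. Taking powers and letting $\epsilon\to0$, we see that $e^{-\tau D}$ preserves stability.

In cases (A) and (C), $e^{-\tau V}$ is, up to a constant factor, the uniform limit on $[-1,1]$ of the stable polynomials
\[
(1+\tau p^2x^2/k)^k(1-i\tau trx/k)^k,\qquad k\to\infty .
\]
So $e^{-\tau D}$ and $e^{-\tau V}$ preserve $\mc S$, and Trotter's formula gives the first claim. In case (B), $e^{-\tau tY}$ moves the zeros of $q$ by the flow of a real multiple of $i(1-x^2)\partial_x$, with missing zeros counted at infinity. This flow consists of M\"obius maps preserving $\C_+$. We conclude by Lie's product formula.

The second claim is clear in case (B), since $p$ is imaginary. In the other cases, let stable polynomials $q_k\ne0$ converge to $F$ in $L^2((-1,1),w)$. The functions $h_k=q_k'/q_k$ have non-negative real part on $\C_+$. Hence a subsequence converges locally uniformly, either to $\infty$ or to a holomorphic function $h$ with $\Re h\ge0$.

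In the first case, for every test function $\phi$ on $(0,1)$,
\[
\int q_k\phi=-\int q_k(\phi/h_k)'\to0 .
\]
This gives $F=0$, which is excluded. In the second case $F'=hF$ on $(0,1)$, and hence on $\C_+$. So $F$ has no zero there, and $\Re(F'/F)\geq0$. \qed

\end{document}
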